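\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\bP}{\mathbf P}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\dist}{dist}

\title[Long time stability for oscillators on graphs]{A short proof of long time stability\\ for oscillators on graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Coppini proved that, on graphs which approach the complete graph in the $\ell_\infty\to\ell_1$ norm, the empirical measure of $n$ noisy Kuramoto oscillators remains near the stable equilibria of the mean field equation up to times $\exp(o(n))$. We give a short and self-contained proof under the same hypotheses. A union bound shows that the empirical measure almost solves the equation on every unit time interval, up to an exponentially large time. If it left a neighborhood of the stable equilibria, then looking backward from the exit time would produce, in the limit, an exact solution defined for all negative times, of a kind that the free energy forbids. The proof needs no linearization, spectral gap, stochastic partial differential equation or Grothendieck inequality. It covers the supercritical and subcritical regimes, and also the critical coupling.
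\\[2mm]
\textit{2020 Mathematics Subject Classification:} 60K35, 82C31, 35Q84.
\\[2mm]
\textit{Keywords and phrases:} Kuramoto model, Long time dynamics, Cut-norm, Approximate solutions, Ancient solutions, Free energy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Persistence of synchronization on graphs}
On a bounded time interval, a large system of oscillators on a sufficiently homogeneous network follows the same equation as on the complete graph. Over longer intervals, the errors caused by the network and by the noise could add up and destroy synchronization. Coppini \cite{Cop} showed that, for the Kuramoto model, this takes an exponentially long time, however slowly the network approaches the complete graph.

His proof rests on a quantitative study of the linearized dynamics. The purpose of this note is to show that one qualitative property of the limit equation is enough, and that this property can be proved from scratch in about a page.

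\subsection{The model}
Let $\xi^{(n)}$ be the adjacency matrix of a graph on $\{1,\dots,n\}$, where directed and multiple edges are allowed, and let $p_n\in(0,1]$. Fix $K\ge0$ and put $J=-K\sin$. The oscillators live on $\bbT=\mathbb R/2\pi\bbZ$ and solve
\begin{equation}\label{eq:k}
\dd\theta^j_t=\frac1{np_n}\sum_{k=1}^n\xi^{(n)}_{jk}\,J(\theta^j_t-\theta^k_t)\dd t+\dd B^j_t,\qquad j=1,\dots,n,
\end{equation}
where the $B^j$ are independent standard Brownian motions. The initial configuration is independent of the $B^j$. It may be random and may depend on the graph in any way. We study the empirical measure
\[
\mu^n_t=\frac1n\sum_{j=1}^n\delta_{\theta^j_t},
\]
which belongs to the space $\cP$ of probability measures on $\bbT$.

\subsection{The mean field limit and its equilibria}
The limit equation is
\begin{equation}\label{eq:PDE}
\partial_t\mu_t=\tfrac12\partial_\theta^2\mu_t-\partial_\theta\big[\mu_t\,(J*\mu_t)\big].
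\end{equation}
A \emph{solution} is a weakly continuous path in $\cP$ that satisfies \eqref{eq:PDE} when tested against $\cC^2$ functions and integrated in time. We write $\mu_t$ for the solution starting at $\mu_0$. Its existence and uniqueness are classical, and are recovered in Section \ref{s:fin}. We identify a measure with its density when it has one.

Set $Z(x)=\int_\bbT e^{x\cos\theta}\dd\theta$ and $\Psi=Z'/Z$, and let $r$ be the largest root of
\begin{equation}\label{eq:fix}
\sigma=\Psi(2K\sigma),\qquad\sigma\ge0.
\end{equation}
The only roots are $0$ and $r$, and $r>0$ exactly when $K>1$ (Lemma \ref{lem:fix}). Define
\[
M=\{q_\psi:\psi\in\bbT\},\qquad q_\psi(\theta)=\frac{e^{2Kr\cos(\theta-\psi)}}{Z(2Kr)}.
\]
By \eqref{eq:fix} we have $J*q_\psi=-Kr\sin(\cdot-\psi)$. Hence $\frac12q_\psi'=q_\psi\,(J*q_\psi)$, and each $q_\psi$ is stationary. For $K>1$, the set $M$ is the circle of synchronized states, which is at positive distance from the uniform law $1/2\pi$. For $K\le1$ it is the single point $1/2\pi$.

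\subsection{The condition on the graphs}
Let $G$ be the matrix with entries $G_{jk}=\xi^{(n)}_{jk}/p_n-1$. Our standing assumption is that of \cite{Cop}:
\begin{equation}\label{h:graph}
\Delta_n:=\frac1{n^2}\sup_{\norm x_\infty\le1}\norm{Gx}_1\longrightarrow0\qquad\text{as }n\to\infty.
\end{equation}
Examples are Erd\H os--R\'enyi graphs (almost surely) and Ramanujan graphs, when the mean degree $np_n$ diverges; see \cite[Appendix A]{Cop}.

\subsection{Notation}
For $\nu\in\cP$ and $l\in\bbZ$, let $c_l(\nu)=\int e^{il\theta}\nu(\mathrm d\theta)$. Distances are measured in the $H_{-1}$ norm, which is dual to $h\mapsto\norm{h'}_{L^2}$:
\begin{equation}\label{d:norm}
\norm{\nu-\tilde\nu}_{-1}^2=\frac1\pi\sum_{l\ge1}\frac{|c_l(\nu)-c_l(\tilde\nu)|^2}{l^2},
\qquad
\dist(\nu,M)=\inf_{\psi\in\bbT}\norm{\nu-q_\psi}_{-1}.
\end{equation}
Since $|c_l|\le1$, the series converges uniformly. So convergence in this metric is the same as convergence of every $c_l$, that is, weak convergence. In particular $\cP$ is a compact metric space.

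\section{Main results}
The three statements below contain Theorems 2.1, 2.3 and 2.4 of \cite{Cop}, in this order. Each assumes \eqref{h:graph}.

\subsection{Bounded time intervals}

\begin{theorem}\label{thm:fin}
Let $K\ge0$ and $\mu_0\in\cP$. If $\norm{\mu^n_0-\mu_0}_{-1}\to0$ in probability, then for all $T,\varepsilon>0$
\[
\lim_{n\to\infty}\bP\Big(\sup_{t\in[0,T]}\norm{\mu^n_t-\mu_t}_{-1}\le\varepsilon\Big)=1.
\]
\end{theorem}

\subsection{Long times in the supercritical regime}
This is the central result.

\begin{theorem}\label{thm:sup}
Let $K>1$ and $\varepsilon>0$. There is $\gamma=\gamma(K,\varepsilon)>0$ such that, if $\dist(\mu^n_0,M)\to0$ in probability, then
\[
\lim_{n\to\infty}\bP\Big(\sup_{t\in[0,e^{\gamma n}]}\dist(\mu^n_t,M)\le\varepsilon\Big)=1.
\]
In particular, $e^{\gamma n}$ may be replaced by any $T_n=\exp(o(n))$.
\end{theorem}

The hypothesis holds when $\mu^n_0$ converges in probability to some $q_\psi$, which is the setting of \cite{Cop}. The proof also gives a bound for fixed $n$, see \eqref{eq:final}.

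\subsection{Long times in the subcritical and critical regimes}

\begin{theorem}\label{thm:sub}
Let $0\le K\le1$ and $\varepsilon>0$. There is $\gamma=\gamma(K,\varepsilon)>0$ such that, if $\mu_0\in\cP$ and $\norm{\mu^n_0-\mu_0}_{-1}\to0$ in probability, then
\[
\lim_{n\to\infty}\bP\Big(\sup_{t\in[0,e^{\gamma n}]}\norm{\mu^n_t-\mu_t}_{-1}\le\varepsilon\Big)=1.
\]
In particular, $e^{\gamma n}$ may be replaced by any $T_n=\exp(o(n))$.
\end{theorem}

The value $K=1$, where the linearized equation has no spectral gap, is not treated in \cite{Cop}. Here it needs no separate argument.

\begin{rem}
We obtain $\gamma$ by compactness, so we give no formula for it. We also do not discuss the maximal inequality for $K=0$ that is stated as a by-product in \cite[Corollary 2.5]{Cop}.
\end{rem}

\subsection{Plan of the paper}
After a discussion of earlier work and a sketch of the method, Section \ref{s:M} proves Theorem \ref{thm:sup}. Sections \ref{s:sub} and \ref{s:fin} derive Theorems \ref{thm:sub} and \ref{thm:fin} from the same lemmas. Appendix \ref{s:app} contains a calculus lemma about \eqref{eq:fix}.

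\subsection{A look at earlier work}
The proof in \cite{Cop} writes $\mu^n-q_\psi$ as the mild solution of a stochastic equation in $H_{-1}$. It bounds the graph term by Grothendieck's inequality and the stochastic convolution by inequalities for self-normalized martingales, and then iterates with the help of a projection onto $M$. It relies on the spectral gap of \cite{BGP10} and on the semigroup and eigenfunction estimates of \cite{BGP14}. The subcritical regime has its own set of estimates.

More recent results on exponential time scales concern all-to-all interaction. The closest is due to Banerjee \cite[Theorem 2.6]{Ban}. On the complete graph, he proves the analogue of Theorems \ref{thm:sup} and \ref{thm:sub} for general even potentials on the circle, in the basin of an asymptotically stable orbit. This is part of a much finer study of metastability, built on the large deviation estimates of Dawson and G\"artner. Monmarch\'e \cite{Mon} obtains exponentially large exit times for quadratic interaction in $\mathbb R^d$ through log-Sobolev inequalities. See also \cite{CC} for confinement near linearly stable equilibria.

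The ideas that we combine are classical. Recognizing an attractor by the absence of backward orbits that stay in a neighborhood and end on its boundary goes back to Conley \cite{Con}. Studying a perturbed path through the limits of its time shifts is the method of asymptotic pseudotrajectories of Bena\"im and Hirsch \cite{BH}; time shifts are used for McKean--Vlasov particle systems in \cite{BHP}. Bena\"im and Weibull \cite{BW} deduced long exit times from neighborhoods of attractors from exponential bounds on finite intervals, for population Markov chains.

For \eqref{eq:PDE}, the free energy and the Fourier system are standard \cite{BGP10,GPP}. Our Proposition \ref{p:anc} is not a new fact: it can be read off the description of the global attractor by Giacomin, Pakdaman and Pellegrin \cite{GPP}. We give a direct proof which avoids their stability analysis. Finally, the $\ell_\infty\to\ell_1$ norm was applied to diffusions on graphs by Oliveira and Reis \cite{OR}. For the device of separating the two variables of the interaction in order to use this norm, see also \cite{BCN}.

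None of these results is used below. Besides elementary analysis, we need It\^o's formula, the exponential inequality for continuous martingales and the parabolic strong maximum principle. The last two are stated where they are applied.

\subsection{Sketch of the proofs}
Call a path an approximate solution if it satisfies the first few Fourier modes of \eqref{eq:PDE}, up to a small error, on every time interval of length at most one. We prove three facts.
\begin{enumerate}
\item As the error vanishes, approximate solutions converge along subsequences to solutions (Lemma \ref{lem:comp}).
\item With high probability, $\mu^n$ is an approximate solution for an exponentially long time (Lemma \ref{lem:prob}).
\item A solution on $(-\infty,0]$ lies in $M$, provided, when $K>1$, that it stays away from $1/2\pi$ (Proposition \ref{p:anc}).
\end{enumerate}
By (1) and (3), an approximate solution that starts near $M$ never moves away from $M$. Probability and the graph enter only through (2).

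\section{Long time dynamics near $M$}\label{s:M}
Until Subsection \ref{ss:proof}, $K\ge0$ is arbitrary.

\subsection{The Fourier formulation}
Since $(J*\nu)(\theta)=-K\operatorname{Im}\big(\overline{c_1(\nu)}e^{i\theta}\big)$, testing the right-hand side of \eqref{eq:PDE} against $e^{il\theta}$ gives
\begin{equation}\label{d:b}
b_l(\nu):=\int\Big(-\frac{l^2}2+il\,(J*\nu)(\theta)\Big)e^{il\theta}\,\nu(\mathrm d\theta)
=-\frac{l^2}2c_l+\frac{Kl}2\big(c_1c_{l-1}-\overline{c_1}\,c_{l+1}\big),
\end{equation}
where $c_l=c_l(\nu)$. For $l\ge1$, the function $b_l$ is continuous on $\cP$, is bounded by $l^2+Kl$, and vanishes on $M$.

For a continuous path $\nu:I\to\cP$ on an interval $I$, define the defect
\[
D_l(\nu,I)=\sup_{\substack{s,t\in I\\0\le t-s\le1}}\Big|c_l(\nu_t)-c_l(\nu_s)-\int_s^tb_l(\nu_u)\dd u\Big|.
\]
Trigonometric polynomials are dense in $\cC^2$, so $\nu$ is a solution if and only if $D_l(\nu,I)=0$ for all $l\ge1$. For $\eta\in(0,1]$, we call $\nu$ an \emph{$\eta$-solution} on $I$ if
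\[
D_l(\nu,I)\le\eta\qquad\text{for all }1\le l\le1/\eta.
\]

\begin{lemma}[Compactness]\label{lem:comp}
Let $\nu^k:I\to\cP$ be continuous paths such that $D_l(\nu^k,I')\to0$ as $k\to\infty$, for every $l\ge1$ and every compact interval $I'\subset I$. Then a subsequence converges, uniformly on compact intervals, to a solution on $I$.
\end{lemma}

\begin{proof}
For $s,t\in I'$ with $|t-s|\le1$,
\[
|c_l(\nu^k_t)-c_l(\nu^k_s)|\le(l^2+Kl)\,|t-s|+D_l(\nu^k,I').
\]
The last term tends to $0$, and each single path is uniformly continuous on $I'$. Hence, for each $l$, the functions $t\mapsto c_l(\nu^k_t)$ are equicontinuous on $I'$. By \eqref{d:norm}, so are the paths $\nu^k$. As $\cP$ is compact, the Arzel\`a--Ascoli theorem provides the subsequence. The defects of the limit vanish because $c_l$ and $b_l$ are continuous and bounded.
\end{proof}

\subsection{Control of the graph and of the noise}

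\begin{lemma}\label{lem:prob}
Let $\eta\in(0,1]$ and $T>0$. If $4K\Delta_n\le\eta^2$, then, for any initial condition,
\[
\bP\big(\mu^n\text{ is not an $\eta$-solution on }[0,T]\big)\le\frac{4(T+1)}\eta\,e^{-n\eta^4/128}.
\]
\end{lemma}

\begin{proof}
The drift of $\theta^j_t$ in \eqref{eq:k} is $(J*\mu^n_t)(\theta^j_t)+R^j_t$, where
\[
R^j_t=\frac1n\sum_kG_{jk}J(\theta^j_t-\theta^k_t)
=\frac Kn\Big(\cos\theta^j_t\sum_kG_{jk}\sin\theta^k_t-\sin\theta^j_t\sum_kG_{jk}\cos\theta^k_t\Big).
\]
Apply the definition of $\Delta_n$ to the vectors $(\sin\theta^k_t)_k$ and $(\cos\theta^k_t)_k$. Whatever the configuration, we get
\begin{equation}\label{eq:R}
\frac1n\sum_j|R^j_t|\le2K\Delta_n\le\frac{\eta^2}2.
\end{equation}
Put $N^l_t=\frac1n\sum_j\int_0^te^{il\theta^j_u}\dd B^j_u$. By It\^o's formula and \eqref{d:b},
\begin{equation}\label{eq:ito}
c_l(\mu^n_t)-c_l(\mu^n_s)-\int_s^tb_l(\mu^n_u)\dd u
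=il\int_s^t\frac1n\sum_je^{il\theta^j_u}R^j_u\dd u+il\,(N^l_t-N^l_s).
\end{equation}

Recall the exponential inequality: a real continuous martingale $X$ with $X_0=0$ and $\langle X\rangle_t\le v$ satisfies $\bP(\sup_{s\le t}|X_s|>a)\le2e^{-a^2/(2v)}$. (Apply the maximal inequality to the supermartingales $\exp(\pm\lambda X-\lambda^2\langle X\rangle/2)$ with $\lambda=a/v$.) The brackets of $\operatorname{Re}N^l$ and $\operatorname{Im}N^l$ grow at rate at most $1/n$. Taking $v=2/n$ and $a=\eta^2/(4\sqrt2)$, we find for every integer $m\ge0$
\[
\bP\Big(\sup_{t\in[m,m+2]}|N^l_t-N^l_m|>\frac{\eta^2}4\Big)\le4e^{-n\eta^4/128}.
\]

There are at most $(T+1)/\eta$ such events with $0\le m\le T$ and $1\le l\le1/\eta$. Suppose that none of them occurs. Any $s,t\in[0,T]$ with $0\le t-s\le1$ lie in $[m,m+2]$ for $m=\lfloor s\rfloor$, so $|N^l_t-N^l_s|\le\eta^2/2$. Together with \eqref{eq:R} and \eqref{eq:ito}, this gives $D_l(\mu^n,[0,T])\le l\eta^2\le\eta$ for $l\le1/\eta$.
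\end{proof}

\subsection{Solutions defined for all negative times}

\begin{proposition}\label{p:anc}
Let $\rho$ be a solution on $(-\infty,0]$. If $K>1$, assume also that $\inf_{t\le0}\norm{\rho_t-\frac1{2\pi}}_{-1}>0$. Then $\rho_0\in M$.
\end{proposition}

\begin{proof}
\emph{Step 1: regularity.} Let $a_l=\sup_{t\le0}|c_l(\rho_t)|\le1$. We have $\frac{\mathrm d}{\mathrm dt}c_l(\rho_t)=b_l(\rho_t)$. Use \eqref{d:b} and variation of constants, with the starting time sent to $-\infty$. This gives
\[
a_l\le\frac{Kl}2\,(a_{l-1}+a_{l+1})\int_0^\infty e^{-l^2u/2}\dd u=\frac Kl\,(a_{l-1}+a_{l+1}),\qquad l\ge1.
\]
If $K=0$, it follows that $\rho_0=1/2\pi$ and we are done, so let $K>0$. By induction on $p$, we have $a_l=O(l^{-p})$ for every $p$. By \eqref{d:b}, each time derivative of $c_l(\rho_t)$ has the same decay, uniformly in $t$. Hence $\rho$ has a density on $(-\infty,0]\times\bbT$ which is smooth, is bounded together with each of its derivatives, and solves \eqref{eq:PDE} classically.

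This density is positive. Indeed, with $v=J*\rho_t$ we have $|\partial_\theta v|\le K$, so $w=e^{Kt}\rho$ satisfies
\[
\partial_tw-\tfrac12\partial_\theta^2w+v\,\partial_\theta w=(K-\partial_\theta v)\,w\ge0.
\]
The strong maximum principle \cite[Section 7.1.4]{Ev} states that a nonnegative smooth supersolution of such an operator which vanishes at some point vanishes identically at all earlier times. That is impossible here, because $\rho_t$ has mass one.

\smallskip
\emph{Step 2: the free energy.} For a continuous probability density $f$, write $c_1(f)=\sigma e^{i\psi}$ with $\sigma\ge0$, and set
\[
V_f(\theta)=2K\sigma\cos(\theta-\psi),\qquad g_f=\frac{e^{V_f}}{Z(2K\sigma)},\qquad F(f)=\int f\log f-K\sigma^2.
\]
Since $\int fV_f=2K\sigma^2$, we have
\begin{equation}\label{eq:split}
F(f)=\int f\log\frac f{g_f}+\varphi(\sigma),\qquad\text{where }\varphi(\sigma)=K\sigma^2-\log Z(2K\sigma).
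\end{equation}
By Jensen's inequality the integral is nonnegative, and it vanishes only if $f=g_f$. By Lemma \ref{lem:fix}, $r$ is the unique minimizer of $\varphi$. Therefore
\begin{equation}\label{eq:min}
F(f)\le\varphi(r)\quad\Longrightarrow\quad f=g_f\text{ and }\sigma=r\quad\Longrightarrow\quad f\in M.
\end{equation}

Write $V=V_{\rho_t}=2K\operatorname{Re}\big(\overline{c_1(\rho_t)}e^{i\theta}\big)$ and use primes for $\partial_\theta$. Then $V'=2J*\rho_t$, so \eqref{eq:PDE} reads $\partial_t\rho=\frac12(\rho'-\rho V')'$. Moreover $\frac{\mathrm d}{\mathrm dt}K|c_1(\rho_t)|^2=\int V\partial_t\rho$. An integration by parts gives
\begin{equation}\label{eq:diss}
\frac{\mathrm d}{\mathrm dt}F(\rho_t)=\int(\log\rho-V)\,\partial_t\rho=-\frac12\int\frac{(\rho'-\rho V')^2}\rho\le0.
\end{equation}

\smallskip
\emph{Step 3: conclusion.} By Step 1, $F(\rho_t)$ is bounded on $(-\infty,0]$. So its derivative tends to $0$ along some sequence of times $t_k\le0$. By Step 1 and the Arzel\`a--Ascoli theorem, we may assume that $\rho_{t_k}$ converges in $\cC^1(\bbT)$ to a density $f$. As $\rho$ is bounded, \eqref{eq:diss} forces $f'=fV_f'$, that is, $f=g_f$.

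Taking the first Fourier coefficient of this identity shows that $\sigma=|c_1(f)|$ solves \eqref{eq:fix}, so $\sigma\in\{0,r\}$. If $K>1$, the value $\sigma=0$ would give $f=1/2\pi$, which the hypothesis excludes. If $K\le1$, then $r=0$. In both cases $\sigma=r$, and \eqref{eq:split} gives $F(f)=\varphi(r)$. By monotonicity,
\[
F(\rho_0)\le\lim_{k\to\infty}F(\rho_{t_k})=F(f)=\varphi(r),
\]
and \eqref{eq:min} shows that $\rho_0\in M$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sup}}\label{ss:proof}
Let $K>1$. We may assume that $\varepsilon<\dist(\frac1{2\pi},M)$. We claim that there is $\eta\in(0,1]$, depending only on $K$ and $\varepsilon$, with the following property:
\begin{quote}
\emph{for every $T>0$, every $\eta$-solution $\nu$ on $[0,T]$ with $\dist(\nu_0,M)\le\eta$ satisfies $\dist(\nu_t,M)\le\varepsilon$ for all $t\in[0,T]$.}
\end{quote}

Suppose not. Then for each integer $k>1/\varepsilon$ there is a $\frac1k$-solution $\nu^k$ which starts within $1/k$ of $M$ and reaches distance $\varepsilon$ from $M$. Let $\tau_k$ be the first time at which it does so. We move this time to the origin, and let the path rest at its initial value before it starts:
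\begin{equation}\label{eq:shift}
\rho^k_t=\nu^k_{\max(\tau_k+t,\,0)},\qquad t\le0.
\end{equation}
Splitting time intervals at $-\tau_k$, we get for $k\ge l$
\[
D_l\big(\rho^k,(-\infty,0]\big)\le\frac1k+|b_l(\nu^k_0)|.
\]
This tends to $0$ as $k\to\infty$, because $b_l$ is uniformly continuous and vanishes on $M$. By Lemma \ref{lem:comp}, a subsequence of $\rho^k$ converges to a solution $\rho$ on $(-\infty,0]$. It satisfies
\[
\dist(\rho_t,M)\le\varepsilon\quad\text{for all }t\le0,\qquad\dist(\rho_0,M)=\varepsilon.
\]
The first property keeps $\rho$ at positive distance from $1/2\pi$, so $\rho_0\in M$ by Proposition \ref{p:anc}. This contradicts the second property and proves the claim.

By \eqref{h:graph}, we have $4K\Delta_n\le\eta^2$ for large $n$. For such $n$ and every $T>0$, the claim and Lemma \ref{lem:prob} give
\begin{equation}\label{eq:final}
\bP\Big(\sup_{t\in[0,T]}\dist(\mu^n_t,M)>\varepsilon\Big)\le\bP\big(\dist(\mu^n_0,M)>\eta\big)+\frac{4(T+1)}\eta\,e^{-n\eta^4/128}.
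\end{equation}
With $\gamma=\eta^4/256$ and $T=e^{\gamma n}$, the right-hand side tends to $0$. \qed

\section{Long time dynamics near $1/2\pi$}\label{s:sub}
We use here Theorem \ref{thm:fin}, whose proof in Section \ref{s:fin} does not depend on the present section.

\begin{proof}[Proof of Theorem \ref{thm:sub}]
We claim that there is $\eta\in(0,1]$, depending only on $K$ and $\varepsilon$, such that every $\eta$-solution $\nu$ on any interval $[0,T]$ satisfies
\[
\norm{\nu_t-\tfrac1{2\pi}}_{-1}\le\varepsilon/2\qquad\text{for }1/\eta\le t\le T.
\]
Otherwise there are $\frac1k$-solutions $\nu^k$ which violate this bound at times $\tau_k\ge k$. The paths $\rho^k$ defined by \eqref{eq:shift} are then $\frac1k$-solutions on $[-k,0]$. Lemma \ref{lem:comp} yields a solution $\rho$ on $(-\infty,0]$ with $\norm{\rho_0-\frac1{2\pi}}_{-1}\ge\varepsilon/2$. This contradicts Proposition \ref{p:anc}, since $M=\{1/2\pi\}$.

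Let $\gamma=\eta^4/256$. By Lemma \ref{lem:prob}, $\mu^n$ is an $\eta$-solution on $[0,e^{\gamma n}]$ with probability tending to one. On this event the claim applies to both $\mu^n$ and $\mu$, so $\norm{\mu^n_t-\mu_t}_{-1}\le\varepsilon$ for $1/\eta\le t\le e^{\gamma n}$. Theorem \ref{thm:fin} covers the interval $[0,1/\eta]$.
\end{proof}

\section{Finite time dynamics}\label{s:fin}

\begin{lemma}[Uniqueness]\label{lem:uniq}
Two solutions $\nu,\tilde\nu$ on $[0,T]$ with $\nu_0=\tilde\nu_0$ coincide.
\end{lemma}

\begin{proof}
Let $d(t)=\sup_{s\le t}\sup_l|c_l(\nu_s)-c_l(\tilde\nu_s)|\le2$. Up to time $t$, the values of $c_1c_{l-1}-\overline{c_1}c_{l+1}$ along the two solutions differ by at most $4d(t)$. Variation of constants gives, for $s\le t$ and $l\ge1$,
\[
|c_l(\nu_s)-c_l(\tilde\nu_s)|\le2Kl\,d(t)\int_0^te^{-l^2u/2}\dd u\le2K\min\Big(lt,\frac2l\Big)\,d(t)\le2K\sqrt{2t}\;d(t).
\]
Thus $d(t)=0$ whenever $8K^2t<1$. Finitely many repetitions cover $[0,T]$.
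\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fin}]
For $\eta\in(0,1]$ and $T>0$, let $E_n(\eta,T)$ be the event that $\mu^n$ is an $\eta$-solution on $[0,T]$ and $\norm{\mu^n_0-\mu_0}_{-1}\le\eta$. By Lemma \ref{lem:prob} and the hypothesis, $\bP(E_n(\eta,T))\to1$.

In particular, for each $k$ there exists a $\frac1k$-solution on $[0,k]$ starting within $1/k$ of $\mu_0$. Extend it by a constant after time $k$. Lemma \ref{lem:comp} then gives a solution $\mu$ on $[0,\infty)$ starting at $\mu_0$, and it is unique by Lemma \ref{lem:uniq}.

Now fix $T$ and $\varepsilon$. There is $\eta$ such that every $\eta$-solution $\nu$ on $[0,T]$ starting within $\eta$ of $\mu_0$ satisfies $\sup_{t\le T}\norm{\nu_t-\mu_t}_{-1}\le\varepsilon$. Otherwise Lemma \ref{lem:comp} would produce a second solution on $[0,T]$ starting at $\mu_0$. For this $\eta$, the desired bound holds on $E_n(\eta,T)$.
\end{proof}

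\appendix
\section{The fixed point equation}\label{s:app}
The following facts are well known, see \cite{BGP10,GPP} and the references there. We include a proof for completeness. For $K=0$, the only root of \eqref{eq:fix} is $\Psi(0)=0$.

\begin{lemma}\label{lem:fix}
Let $K>0$. Equation \eqref{eq:fix} has the root $0$. It has no positive root if $K\le1$, and exactly one, which lies in $(0,1)$, if $K>1$. In both cases, the largest root $r$ is the unique minimizer on $[0,\infty)$ of $\varphi(\sigma)=K\sigma^2-\log Z(2K\sigma)$.
\end{lemma}

\begin{proof}
Expanding the exponential gives $Z=2\pi\sum_{k\ge0}w_k$, with $w_k(x)=(x/2)^{2k}/(k!)^2$. In particular $\Psi(0)=0$. For $x>0$, let $Y$ be an integer random variable whose law is proportional to $(w_k(x))_{k\ge0}$. The identities $w_{k+1}'=\frac x2\,\frac{w_k}{k+1}$ and $w_k'=\frac{2k}x\,w_k$ give, in turn,
\[
h(x):=\frac{2\Psi(x)}x=\mathbb E\Big[\frac1{1+Y}\Big],
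\qquad
h'(x)=\frac2x\operatorname{Cov}\Big(Y,\frac1{1+Y}\Big)<0.
\]
The covariance is negative because $Y$ is not constant and $y\mapsto1/(1+y)$ is strictly decreasing. So $h$ decreases strictly from $h(0^+)=1$. For $\sigma>0$,
\[
\varphi'(\sigma)=2K\big(\sigma-\Psi(2K\sigma)\big)=2K\sigma\big(1-Kh(2K\sigma)\big).
\]
The last factor increases strictly from $1-K$, and it is positive at $\sigma=1$ because $\Psi<1$. If $K\le1$, then $\varphi'>0$ on $(0,\infty)$. If $K>1$, then $\varphi'$ has a single positive zero, which lies in $(0,1)$, and there it passes from negative to positive values.
\end{proof}

\end{document}
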